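\documentclass[12pt]{amsart}

\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\IC}{\mathbf{C}}
\newcommand{\IN}{\mathbf{N}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[The Length of Factors with Property $\Gamma$]{A Short Proof that
Finite Factors with Property $\Gamma$ Have Length Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two factorizations of G. Pisier are merged into a single explicit
formula, which together with the Hahn--Banach theorem proves
E. Christensen's result that a II$_1$ factor with property $\Gamma$ has
length 3. No similarity theorem is used, and the constant in the
factorization may be taken arbitrarily close to 1. The known fact that no
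II$_1$ factor has smaller length is given a direct proof as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Kadison's similarity problem \cite{Ka} asks whether every bounded
representation $\phi$ of a C*-algebra $A$ is similar to a
*-representation. By Haagerup's work \cite{Ha}, this amounts to asking
whether $\phi$ is completely bounded. Pisier \cite{Pi1} showed that the
best exponent $d$ in an estimate $\|\phi\|_{cb}\le C\|\phi\|^d$ can be
read off from $A$ itself. It equals the length of $A$, the number of
diagonal factors needed to write every matrix over $A$, with control of
the norms, as a product of scalar and diagonal matrices. A positive answer
to Kadison's question for all C*-algebras is presented in the recent
preprint \cite{OA}. The theorems stated there do not determine the length,
and they will not be used here.

\smallskip

For II$_1$ factors with property $\Gamma$, Christensen solved the
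similarity problem in \cite{Ch1}, with the exponent 44. Pisier \cite{Pi2}
then constructed factorizations of length 5, and Christensen
\cite[Theorem 2.3]{Ch2} found that the exact length is 3. The proof in
\cite{Ch2} is indirect. It uses \cite{Ch1} to conjugate a bounded
homomorphism $\phi$ to a *-representation, splits this representation into
a finite and an infinite part, and averages the intertwining operator over
a type I subalgebra. This leads to $\|\phi\|_{cb}\le\|\phi\|^3$, and the
existence of factorizations is then deduced from Pisier's theorem that
the exponent equals the length. The extensions to other algebras in
\cite{QS,QHS} also pass through estimates for homomorphisms.

\smallskip

In Section \ref{sec:upper} we factor the matrices directly. For an
$n\times n$ matrix $x$ and $n$ equivalent projections $p_l$ with sum $I$,
we write down a factorization of length 3 of the matrix
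$(\sum_l p_lx_{ij}p_l)$. Property $\Gamma$ implies that matrices of this
form approximate $x$ weakly, and the Hahn--Banach theorem finishes the
proof. Neither \cite{Ch1} nor \cite{Pi1} is needed, and the inequality
$\|\phi\|_{cb}\le\|\phi\|^3$ comes out as a consequence. Apart from basic
theory we use only Dixmier's description of property $\Gamma$ and
Takesaki's description of singular functionals.

\smallskip

The argument owes much to \cite{Pi2}. There Lemma 5 uses a Fourier matrix
to factor each matrix $(p_lx_{ij}p_l)$ with three diagonal factors, and
Lemma 14 spends two more on adding these matrices together. Our
observation is that if one shift unitary is used for all the $p_l$, the
two extra factors merge with their neighbours. The second new point is the
weak approximation, which replaces the spectral truncation of
\cite[Lemma 11]{Pi2} and loses nothing in the constant. Its splitting of a
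functional into a normal and a singular part is a counterpart of
Christensen's splitting of a representation. The passage from weak
approximation to a factorization by convexity already occurs in
\cite[Remark 7]{Pi2}.

\medskip

The inequality in the other direction, that every II$_1$ factor has length
at least 3, is due to Pisier and Ozawa \cite[Remark 12]{Pi2}, and
\cite{Ch2} quotes it from there. The reader may do the same and stop at
the end of Section \ref{sec:upper}. That remark rests on \cite{Pi1} and on
an adaptation of Anderson's work \cite{An}, so to keep this article
self-contained we give a direct proof in Section \ref{sec:lower}.

\medskip

The facts about von Neumann algebras which we use without comment can be
found in \cite{Ta}. The notation for factorizations is that of \cite{Pi2}.

\section{Factorizations of length three in factors with property $\Gamma$}
\label{sec:upper}

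It is convenient to express length in terms of a family of norms.

\begin{Definition}
\label{Def:length}
Let $A$ be a unital C*-algebra and $d\in\IN$. For $x\in M_n(A)$ put
\[
\|x\|_{(d)}=\inf\Bigl\{\prod_{i=0}^d\|\alpha_i\|\prod_{i=1}^d\|D_i\|
\;:\; x=\alpha_0D_1\alpha_1\cdots D_d\alpha_d\Bigr\},
\]
where the $D_i$ are diagonal matrices in $M_N(A)$, with $N$ arbitrary, and
the $\alpha_i$ are scalar matrices of the appropriate sizes. The
\emph{length} of $A$ is the least $d$ for which there is a constant $C$
such that $\|x\|_{(d)}\le C\|x\|$ for all $n$ and all $x\in M_n(A)$.
\end{Definition}

A matrix whose only nonzero entry is $a$ has $\|\cdot\|_{(d)}\le\|a\|$.
The triangle inequality holds too. Indeed, rescale factorizations of $x$
and $x'$ so that in each of them the inner factors have norm one and the
two outer factors have equal norms. Then form direct sums of the inner
factors, and join the outer ones into a row and a column. This factors
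$x+x'$, and the product of the norms is at most the sum of the two
original products. Hence $\|\cdot\|_{(d)}$ is a norm on $M_n(A)$, and
clearly $\|x\|\le\|x\|_{(d+1)}\le\|x\|_{(d)}$. Applying a bounded
homomorphism $\phi:A\to B(H)$ to a factorization gives
\begin{equation}\label{eq:hom}
\|(\phi(x_{ij}))\|\le\|\phi\|^d\,\|x\|_{(d)}.
\end{equation}

From now on $M$ is a II$_1$ factor with normalized trace $\tau$, and
$\|a\|_2=\tau(a^*a)^{1/2}$. An \emph{$n$-partition} is a family
$p=(p_0,\dots,p_{n-1})$ of pairwise orthogonal projections in $M$, each of
trace $1/n$. We put
\[
E_p(a)=\sum_l p_lap_l\qquad(a\in M),
\]
and we let $E_p$ act entrywise on matrices. Here are the two classical
results mentioned in the introduction. They are
\cite[Proposition 1.10]{Di} and \cite[Theorems III.2.14 and III.3.8]{Ta}.

\begin{Theorem}[Dixmier]
\label{Thm:Dixmier}
If $M$ has property $\Gamma$, then for every finite set $S\subset M$,
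every $n\in\IN$ and every $\delta>0$ there is an $n$-partition $p$ such
that $\|[p_l,a]\|_2<\delta$ for all $l$ and all $a\in S$.
\end{Theorem}

\begin{Theorem}[Takesaki]
\label{Thm:Takesaki}
A bounded functional on a von Neumann algebra is the sum of a normal
functional and a linear combination of positive singular functionals. The
singular functionals form a linear space. If $\sigma$ is positive and
singular, then every nonzero projection dominates a nonzero projection $f$
with $\sigma(f)=0$.
\end{Theorem}

We can now prove Christensen's theorem, in a slightly sharpened form.

\begin{Theorem}
\label{Thm:main}
Let $M$ be a II$_1$ factor with property $\Gamma$. Then $M$ has length 3.
Moreover $\|x\|_{(3)}=\|x\|$ for all $n\in\IN$ and $x\in M_n(M)$, and
$\|\phi\|_{cb}\le\|\phi\|^3$ for every bounded homomorphism
$\phi:M\to B(H)$.
\end{Theorem}

\begin{proof}
The length is at least 3 by \cite[Remark 12]{Pi2}, or by Theorem
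\ref{Thm:lower} below. In view of \eqref{eq:hom} it remains to fix
$x=(x_{ij})\in M_n(M)$ and prove that $\|x\|_{(3)}\le\|x\|$. The indices
$i,j,k,l,m$ will run through $\{0,\dots,n-1\}$.

\medskip
\noindent\emph{The factorization.} We first show that
\begin{equation}\label{eq:pinch}
\|E_p(x)\|_{(3)}\le\|x\|\qquad\text{for every $n$-partition $p$.}
\end{equation}
Let $\omega$ be a primitive $n$-th root of unity and put
$u=\sum_l\omega^lp_l$. Since the $p_l$ are equivalent, there is a unitary
$v\in M$ with $v^*p_lv=p_{l+1}$, the subscripts being read modulo $n$. Let
$c_{kl}\in M_{n,1}(M)$ be the column whose $i$-th entry is
$\omega^{ik}p_lv^i$. From $v^{-i}p_lv^i=p_{l+i}$ and
$p_lv^{i-j}p_l=\delta_{ij}p_l$ we get
\[
c_{kl}^*c_{kl}=I,\qquad c_{kl}c_{kl}^*=\diag(p_l,\dots,p_l).
\]
So the element $y_{kl}=c_{kl}^*xc_{kl}$ of $M$ has norm at most $\|x\|$,
and $c_{kl}y_{kl}c_{kl}^*=(p_lx_{ij}p_l)_{i,j}$. Summing over $l$ and
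averaging over $k$, we find
\[
E_p(x)=\frac1n\sum_{k,l}c_{kl}y_{kl}c_{kl}^*=RYR^*,
\]
where $Y=\diag(y_{kl})$ and $R$ is the $n\times n^2$ matrix with columns
$n^{-1/2}c_{kl}$. Since $p_l=\frac1n\sum_m\omega^{-lm}u^m$, the entries of
$R$ are
\[
R_{i,(k,l)}=\sum_m n^{-1/2}\cdot u^mv^i\cdot n^{-1}\omega^{ik-lm}.
\]
This says that $R=\alpha DF$, where $D$ is diagonal and
\[
\alpha_{i,(j,m)}=n^{-1/2}\delta_{ij},\qquad
D_{(j,m)}=u^mv^j,\qquad
F_{(j,m),(k,l)}=n^{-1}\omega^{jk-lm}.
\]
Here $\alpha\alpha^*$ is the identity matrix, $D$ is unitary, and $F$ is a
tensor product of two unitary Fourier matrices. Thus \eqref{eq:pinch}
follows from the formula
\begin{equation}\label{eq:formula}
E_p(x)=\alpha\,D\,F\,Y\,F^*D^*\alpha^*.
\end{equation}

\medskip
\noindent\emph{The approximation.} Let $\theta_{ij}$ be bounded
functionals on $M$, and put $\theta(z)=\sum_{i,j}\theta_{ij}(z_{ij})$ for
$z\in M_n(M)$. We show that there are $n$-partitions $q=q(\delta)$, for
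$0<\delta<1/n$, such that
\begin{equation}\label{eq:weak}
\theta(E_q(x))\to\theta(x)\qquad\text{as }\delta\to0.
\end{equation}
By Theorem \ref{Thm:Takesaki} we may write
$\theta_{ij}=\nu_{ij}+\sigma_{ij}$, where $\nu_{ij}$ is normal and
$\sigma_{ij}$ is a linear combination of positive singular functionals.
Let $\sigma$ be the sum of the finitely many positive singular functionals
involved. By the same theorem, a maximal orthogonal family of nonzero
projections annihilated by $\sigma$ has sum $I$. The complement of a large
finite subsum is a projection $e$ with $\tau(e)<\delta$ and
$\sigma(I-e)=0$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:sing}
\sigma_{ij}(a)=\sigma_{ij}(eae)\qquad(a\in M).
\end{equation}

Use Theorem \ref{Thm:Dixmier} to choose an $n$-partition $p$ with
$\|[p_l,x_{ij}]\|_2<\delta$ for all $i,j,l$. We move $p$ slightly, so that
its first projection contains $e$. Take a projection $e'\le p_0$ with
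$\tau(e')=\tau(e)$, and put $r=e\vee e'$, so that $\tau(r)\le2\delta$. The
projections $e'$ and $e$ are unitarily equivalent in the finite algebra
$rMr$. Hence there is a unitary $w\in M$ with $we'w^*=e$ and
$w(I-r)=I-r$, and in particular $\|w-I\|_2\le2\sqrt{2\delta}$. Put
$q_l=wp_lw^*$.

Since $e\le q_0$, we have $eE_q(a)e=eae$ for all $a\in M$. So by
\eqref{eq:sing}, each $\sigma_{ij}$ vanishes on $x_{ij}-E_q(x_{ij})$. On
the other hand $a-E_q(a)=\sum_lq_l[q_l,a]$ and
$\|q_l-p_l\|_2\le2\|w-I\|_2$, so
\[
\|x_{ij}-E_q(x_{ij})\|_2\le n\bigl(\delta+8\sqrt{2\delta}\,\|x\|\bigr).
\]
Normal functionals are $\|\cdot\|_2$-continuous on bounded sets, so
$\nu_{ij}(x_{ij}-E_q(x_{ij}))\to0$ as $\delta\to0$. This proves
\eqref{eq:weak}.

\medskip
\noindent\emph{The conclusion.} By the Hahn--Banach theorem there is a
linear functional $\theta$ on $M_n(M)$ with $\theta(x)=\|x\|_{(3)}$ and
$|\theta(z)|\le\|z\|_{(3)}$ for all $z$. Testing on matrices with a single
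nonzero entry shows that its components $\theta_{ij}$ are bounded. Now
\eqref{eq:weak} and \eqref{eq:pinch} give
\[
\|x\|_{(3)}=\lim_{\delta\to0}|\theta(E_q(x))|\le\|x\|.\qedhere
\]
\end{proof}

\section{The lower bound for the length of a II$_1$ factor}
\label{sec:lower}

This section is independent of property $\Gamma$ and of the preceding
proof. The idea of testing factorizations of length 2 against free
generators comes from Pisier's work \cite{Pi1,Pi3}. We combine it with an
inequality of Haagerup and Pisier \cite{HP}, whose short proof we recall,
and with Wassermann's use of the finite quotients of a free group
\cite{Wa}.

\begin{Theorem}
\label{Thm:lower}
Let $M$ be a II$_1$ factor. For each $n\in\IN$ there is an $x\in M_n(M)$
with $\|x\|\le2\sqrt n$ and $\|x\|_{(2)}\ge n/2$. In particular the length
of $M$ is at least 3.
\end{Theorem}

\begin{proof}
Let $G$ be the free group on $n^2$ generators $g_{ij}$, and let $\lambda$
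be its left regular representation. For any $z_{ij}\in M_N(\IC)$ we have
\begin{equation}\label{eq:HP}
\Bigl\|\sum_{i,j}z_{ij}\otimes\lambda(g_{ij})\Bigr\|\le
\Bigl\|\sum_{i,j}z_{ij}^*z_{ij}\Bigr\|^{1/2}+
\Bigl\|\sum_{i,j}z_{ij}z_{ij}^*\Bigr\|^{1/2}.
\end{equation}
To see this, let $P_g$ be the projection onto the closed span of the
reduced words which begin with the letter $g$. These projections are
pairwise orthogonal, and
$\lambda(g)=P_g\lambda(g)+\lambda(g)P_{g^{-1}}$ for each generator $g$.
The sum on the left of \eqref{eq:HP} splits accordingly as $S+T$, with
$S^*S\le\sum z_{ij}^*z_{ij}\otimes I$ and
$TT^*\le\sum z_{ij}z_{ij}^*\otimes I$. Taking matrix units for the
$z_{ij}$, we see that the matrix $X=(\lambda(g_{ij}))$ has norm at most
$2\sqrt n$.

\medskip
\noindent\emph{The matrix $x$.} As $G$ is residually finite, it has finite
quotients $G_k$ such that each $g\ne1$ has nontrivial image in $G_k$ for
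all large $k$. Choose nonzero orthogonal projections $r_k\in M$ with sum
$I$, and realize the regular representation of $G_k$ in a unital matrix
subalgebra of $r_kMr_k$. The direct sum is a unitary representation
$g\mapsto u_g$ of $G$ in $M$ which commutes with every $r_k$. Let $A$ be
the C*-algebra it generates, and write $u_{ij}$ for $u_{g_{ij}}$. Define a
state on $M$ by
\[
\psi(b)=\lim_k\tau(r_kb)/\tau(r_k),
\]
the limit being taken along a free ultrafilter. Then $\psi(ab)=\psi(ba)$
for $a\in A$ and $b\in M$, and $\psi(u_g)=0$ for $g\ne1$. So the GNS
representation of $\psi|_A$ is a *-homomorphism $\pi$ of $A$ onto
$C^*_\lambda(G)$ with $\pi(u_g)=\lambda(g)$. Lift $X$ through $\pi$ to an
$x\in M_n(A)$ with $\|x\|\le2\sqrt n$. Then $\psi(u_{ij}x_{ij}^*)=1$ for
all $i,j$.

Let $H$ be the Hilbert space obtained from $M$ with the semi-inner product
$\langle b,c\rangle=\psi(bc^*)$. Since $A$ centralizes $\psi$, the
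unitaries of $A$ act isometrically on $H$ by left multiplication. Hence
left multiplication defines a *-representation $\rho$ of $A$ on $H$. If
$\pi(a)=0$, then $\psi(abb^*a^*)\le\|b\|^2\psi(aa^*)=0$ for all $b\in M$,
so $\rho(a)=0$. Thus $\rho$ factors through $\pi$, and \eqref{eq:HP}
remains true with $\rho(u_{ij})$ in place of $\lambda(g_{ij})$.

\medskip
\noindent\emph{The estimate.} Suppose that
$x=\beta\diag(b_s)\,\alpha\diag(c_t)\,\gamma$ is a factorization of length
2 over $M$, with $1\le s,t\le N$. Scale it so that the three inner factors
have norm one. We must show that $\|\beta\|\|\gamma\|\ge n/2$. Write
$\beta_{is}=\mu_s\beta'_{is}$ and $\gamma_{tj}=\kappa_t\gamma'_{tj}$, with
$\mu_s,\kappa_t\ge0$ and $\sum_i|\beta'_{is}|^2=\sum_j|\gamma'_{tj}|^2=1$.
Put
\[
z_{ij}=\diag_s(\beta'_{is})\,\alpha\,\diag_t(\gamma'_{tj})\in M_N(\IC).
\]
Then $\sum z_{ij}^*z_{ij}\le I$ and $\sum z_{ij}z_{ij}^*\le I$, and the
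same holds for the entrywise conjugates $\bar z_{ij}$. Also
$x_{ij}=\sum_{s,t}(z_{ij})_{st}\,\mu_sb_s\,\kappa_tc_t$. The vectors
$\xi=(\kappa_tc_t^*)_t$ and $\eta=(\mu_sb_s)_s$ in $H^N$ satisfy
\[
\|\xi\|^2\le\Tr(\gamma^*\gamma)\le n\|\gamma\|^2,\qquad
\|\eta\|^2\le\Tr(\beta\beta^*)\le n\|\beta\|^2.
\]
Therefore \eqref{eq:HP}, applied to $\rho$, gives
\[
n^2=\sum_{i,j}\psi(u_{ij}x_{ij}^*)
=\Bigl\langle\sum_{i,j}\bigl(\bar z_{ij}\otimes\rho(u_{ij})\bigr)\xi,
\eta\Bigr\rangle\le2n\|\beta\|\|\gamma\|.
\]
Hence $\|x\|_{(1)}\ge\|x\|_{(2)}\ge n/2\ge\frac14\sqrt n\,\|x\|$. As $n$
is arbitrary, the length of $M$ is neither 1 nor 2.
\end{proof}

\end{document}
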